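\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\Tr{{\rm Tr}\,}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title[Alternating $I$-projections]{Alternating $I$-projections, prescribed
divergences and a problem of Csisz\'ar.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
{\small On a finite sample space, cyclic $I$-projections onto linear families
converge to the $I$-projection onto the intersection. We show that this theorem
of Csisz\'ar fails for two variation-closed linear families on a countable set:
the iterates can converge to a wrong point, oscillate, or lose mass. In fact,
any sequence of bounded densities with a common positive lower bound and
summable successive divergences is a marginal of such iterates. The proof uses
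the Pythagorean relation to reduce the problem to a construction of
distributions with prescribed divergences. It follows that the non-commutative
Sinkhorn algorithm on a separable Hilbert space can diverge, or converge to a
wrong state.}

\section{Introduction}

The $I$-projection of a probability measure $R$ onto a convex set $\E$ is the
element of $\E$ that minimizes the relative entropy
$$
S(P,R)=\int\log\frac{dP}{dR}\,dP .
$$
If $\E$ is an intersection of several linear families, the standard way to
compute it is to project onto these families in turn. Csisz\'ar \cite{csiszar}
proved in 1975 that on a finite sample space this procedure converges to the
$I$-projection onto $\E$, provided that $S(P,R)<\infty$ for some $P\in\E$.
The corresponding question for variation-closed linear families on an infinite
space was left open, and it is recorded as unsolved in \cite{bhatta}.

The known positive results need further assumptions. Dykstra \cite{dykstra}
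and Bhattacharya \cite{bhatta} treat general convex sets, under conditions on
the iterates. For marginal constraints, see R\"uschendorf \cite{rusch} and Nutz
and Wiesel \cite{nuwi}, and for martingale constraints, see \cite{krw}. For
general families given by bounded constraints, Eckstein and Lakhal \cite{ecla}
obtain exponential convergence if strong duality holds, the log-densities are
uniformly bounded and the constraint spaces have a closed sum. A closed sum is
also assumed for linear convergence of Bregman projections in Banach spaces
\cite{bame}. In a Hilbert space, on the other hand, alternating projections
onto two closed subspaces always converge to the right point \cite{neumann}.
The counterexamples there require nonlinear sets \cite{hundal} or a non-cyclic
order \cite{komu}.

In this paper we answer Csisz\'ar's question in the negative and describe how
badly the procedure can fail. The divergences between successive iterates are
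necessarily summable. We prove that for sequences of bounded densities with a
common positive lower bound, this is the only restriction on a marginal of the
iterates (Theorem \ref{thm:main}). Two families, each given by countably many
bounded constraints, are enough. In particular, on a countable set the iterates
can converge in variation to a point of $\E$ that is almost singular to the
$I$-projection. They can also have a continuum of cluster points, or none
(Corollary \ref{coro:countable}).

Our starting point is the description of projections in Jen\v cov\'a's work
\cite{jencova} on the $\alpha$-divergences, $-1<\alpha<1$, which extends
Amari's theory \cite{amana} to von Neumann algebras. There, a projection is
characterized by the displacement of its dual coordinate or, equivalently, by a
Pythagorean relation that involves only values of the divergence. Relative
entropy is the limit case $\alpha=-1$, where the relation is due to Csisz\'ar.
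We read this characterization backwards: we choose the sequence first and take
the displacements of its dual coordinates as the constraints. Being a sequence
of alternating projections then becomes a system of linear equations for the
matrix of mutual divergences. For finitely many distributions, the off-diagonal
entries of this matrix can be any positive numbers, as observed by Pomatto,
Strack and Tamuz \cite{pst}. We need an infinite version with bounded likelihood
ratios, which we obtain by a fixed point argument.

We will further show that a uniform two-sided bound on the densities restores
convergence, while an upper bound does not. Finally, we transfer the examples to
the non-commutative Sinkhorn algorithm, which is known to converge in finite
dimensions \cite{fgp}. The constraints in our classical examples are not
marginal constraints, so these examples say nothing against the classical
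Sinkhorn algorithm.

\section{$I$-projections and dual coordinates.}\label{sec:proj}

Let $\Omega$ be a measurable space. We put $S(P,R)=\infty$ unless $P\ll R$. We
denote by $\|\cdot\|$ the variation norm, so that singular probability measures
have distance 2. We recall that $S$ is additive on product measures, does not
increase when passing to marginals, and satisfies
\begin{equation}\label{eq:pinsker}
\frac12\|P-R\|^2\le S(P,R)\le\int\Big(\frac{dP}{dR}-1\Big)^2dR,\qquad P\ll R.
\end{equation}

By a linear family we mean a set of probability measures of the form
$$
\Big\{P:\ \int v\,dP=0\ \mbox{ for all } v\in V\Big\},
$$
where $V$ is a set of bounded measurable functions. Such a set is closed in
variation and linear in the sense of \cite{csiszar}. Let $\E_1$, $\E_2$ be
linear families. We say that $(Q_n)_{n\ge0}$ is an alternating sequence if, for
$n\ge1$, $Q_n$ is the $I$-projection of $Q_{n-1}$ onto $\E_1$ for odd $n$ and
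onto $\E_2$ for even $n$.

If $Q$ is the $I$-projection of $R$ onto a convex set, then
$S(P,R)\ge S(P,Q)+S(Q,R)$ for all $P$ in this set
\cite[Theorem 2.2]{csiszar}. Every alternating sequence therefore satisfies
\begin{equation}\label{eq:summable}
\sum_{n\ge1}S(Q_n,Q_{n-1})\le\inf_{P\in\E_1\cap\E_2}S(P,Q_0).
\end{equation}

The coordinate dual to a density is its logarithm. If $Q$ and $R$ are
equivalent and $\log(dQ/dR)$ is bounded, then for every $P$
\begin{equation}\label{eq:three}
S(P,R)=S(P,Q)+\int\log\frac{dQ}{dR}\,dP,
\end{equation}
where both sides may be infinite. This is the analogue of
\cite[Proposition 6.1 (iv)]{jencova}.

Throughout, $I=\{-1,0,1,2,\dots\}$. The index $-1$ is reserved for the
$I$-projection onto the intersection.

\begin{prop}\label{prop:matrix}
Let $Q_n$, $n\in I$, be equivalent probability measures such that each
$\log(dQ_n/dQ_k)$ is bounded. Suppose that the numbers $T_{n,k}=S(Q_n,Q_k)$
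satisfy
\begin{enumerate}
\item[(i)] $T_{n,k-1}=T_{n,k}+T_{k,k-1}$ for $k\ge1$, whenever $n=-1$, or
$n\ge1$ and $n-k$ is even;
\item[(ii)] $T_{n,0}=T_{n,-1}+T_{-1,0}$ for even $n\ge2$.
\end{enumerate}
Take bounded versions of
\begin{equation}\label{eq:v}
v_0=\log\frac{dQ_{-1}}{dQ_0}-T_{-1,0},\qquad
v_k=\log\frac{dQ_k}{dQ_{k-1}}-T_{k,k-1},\quad k\ge1,
\end{equation}
and let $\E_1$, resp. $\E_2$, be the linear family given by the $v_k$ with $k$
odd, resp. even. Then $(Q_n)_{n\ge0}$ is an alternating sequence and $Q_{-1}$ is
the $I$-projection of $Q_0$ onto $\E_1\cap\E_2$.
\end{prop}

\begin{proof}
By (\ref{eq:three}), we have
\begin{eqnarray*}
\int v_k\,dQ_n&=&T_{n,k-1}-T_{n,k}-T_{k,k-1},\qquad k\ge1,\\
\int v_0\,dQ_n&=&T_{n,0}-T_{n,-1}-T_{-1,0}.
\end{eqnarray*}
Hence $Q_n\in\E_1$ for odd $n\ge1$, $Q_n\in\E_2$ for even $n\ge2$, and
$Q_{-1}\in\E_1\cap\E_2$. Let $k\ge1$ and let $P$ belong to the family that has
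$v_k$ among its constraints. Then (\ref{eq:three}) gives
$$
S(P,Q_{k-1})=S(P,Q_k)+T_{k,k-1},
$$
which is minimal exactly for $P=Q_k$. In the same way,
$S(P,Q_0)=S(P,Q_{-1})+T_{-1,0}$ for all $P\in\E_2$, and this proves the last
statement.
\end{proof}

\section{Distributions with prescribed divergences.}\label{sec:prescribed}

Let $Y=\{o\}\cup(I\times\{0,1\})$, where $o$ is an extra point. Given weights
$\varepsilon_j>0$, $j\in I$, with $\sum_j\varepsilon_j<1$ and numbers
$\theta_{n,j}\in(0,1/2]$, we define distributions $G_n$, $n\in I$, on $Y$ by
\begin{equation}\label{eq:G}
\begin{gathered}
G_n(j,1)=\varepsilon_j\theta_{n,j},\qquad
G_n(j,0)=\varepsilon_j(1-\theta_{n,j}),\\
G_n(o)=1-\sum_j\varepsilon_j .
\end{gathered}
\end{equation}
Then $S(G_n,G_k)=\sum_j\varepsilon_jh(\theta_{n,j},\theta_{k,j})$, where
$$
h(s,t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}.
$$
We will take $\theta_{k,k}$ exponentially small in $1/\varepsilon_k$. The term
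with $j=k$ then dominates, so that $S(G_n,G_k)$ is nearly proportional to the
single parameter $\theta_{n,k}$.

For $n\ge0$, put $I_n=\{n-2,n-1,n\}\cap I$.

\begin{prop}\label{prop:realize}
Let $b_{n,k}>0$ be given for $n,k\in I$, $n\ne k$, and let $\beta_n=b_{n,n-1}$
for $n\ge0$. Suppose that there are constants $C_k\ge1$ such that
\begin{enumerate}
\item[(i)] $b_{n,k}\le C_k$ for $k\ne n$, and $b_{n,k}\ge1$ for
$k\notin\{n-1,n\}$;
\item[(ii)] $|b_{n,k}-b_{n-1,k}|\le C_k\sqrt{\beta_n}$ for $n\ge0$,
$k\notin I_n$.
\end{enumerate}
Let $0<\varepsilon\le1/4$. Then there are distributions of the form
(\ref{eq:G}), with $\sum_j\varepsilon_j\le\varepsilon$, such that
$$
S(G_n,G_k)=b_{n,k},\qquad n\ne k.
$$
Moreover, $\theta_{k,k}<\inf_{n\ne k}\theta_{n,k}$ for each $k$, and
\begin{gather}
\frac{b_{n,k}}{8C_k}\le\theta_{n,k}\le\frac{3b_{n,k}}{8C_k},\qquad n\ne k,
\label{eq:size}\\
|\theta_{n,k}-\theta_{n-1,k}|\le\sqrt{\beta_n},\qquad n\ge0,\ k\notin I_n.
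\label{eq:steps}
\end{gather}
\end{prop}

\begin{proof}
We first choose the weights and the diagonal. Let
$\gamma_j=\min(1,\beta_{j+1})/(8C_j)$. By (i), condition (\ref{eq:size})
implies that $\theta_{n,j}\in[\gamma_j,1/2]$ for all $n\ne j$. The function
$$
h_0(s,t)=s\log s+(1-s)\log\frac{1-s}{1-t}
$$
is continuous on $[0,1/2]^2$, and $h(s,t)=h_0(s,t)-s\log t$. There is a
constant $M_j\ge1$, depending only on $\gamma_j$, with the following properties.
\begin{enumerate}
\item[(a)] Let $f=h(\cdot,t)$ with $t\in[\gamma_j,1/2]$, or $f=h_0(\cdot,t)$
with $t\in[0,1/2]$. Then $|f|\le M_j$ on $[0,1/2]$, and $f$ is Lipschitz with
constant $M_j$ on $[\gamma_j,1/2]$.
\item[(b)] $0\le h(s,t)\le M_j(s-t)^2$ for $s,t\in[\gamma_j,1/2]$.
\end{enumerate}
Each $j$ belongs to at most three of the sets $I_n$. We can therefore choose
$\varepsilon_j>0$ so small that
\begin{equation}\label{eq:eps}
\sum_j\varepsilon_jM_j\le\varepsilon,\qquad
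\varepsilon_jM_j\le\frac1{12}\min(1,\beta_n)\quad\mbox{whenever } j\in I_n,
\end{equation}
and that
$$
\theta_{j,j}:=\exp(-4C_j/\varepsilon_j)<\gamma_j .
$$

Let $\Theta$ be the set of arrays $\theta=(\theta_{n,k})_{n\ne k}$ satisfying
(\ref{eq:size}) and (\ref{eq:steps}). It is convex and compact in the product
topology, and by (ii) it contains the array $b_{n,k}/(4C_k)$. For
$\theta\in\Theta$, put $f_{k,j}=h(\cdot,\theta_{k,j})$ if $j\ne k$, and
$f_{k,k}=h_0(\cdot,\theta_{k,k})$. By the choice of $\theta_{k,k}$, we have for
$n\ne k$
\begin{equation}\label{eq:split}
S(G_n,G_k)=4C_k\theta_{n,k}+r_{n,k}(\theta),\qquad
r_{n,k}(\theta)=\sum_j\varepsilon_jf_{k,j}(\theta_{n,j}).
\end{equation}
By (a), the series converges uniformly on $\Theta$, so that $r_{n,k}$ is
continuous, and $|r_{n,k}|\le1/4$.

Let now $k=n-1$. By (\ref{eq:eps}), the terms with $j\in I_n$ contribute at
most $\beta_n/4$ to $|r_{n,n-1}|$. For $j\notin I_n$, we get from (b) and
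(\ref{eq:steps})
$$
0\le f_{n-1,j}(\theta_{n,j})=h(\theta_{n,j},\theta_{n-1,j})\le M_j\beta_n,
$$
so these terms also contribute at most $\beta_n/4$. Together with (i), this
shows that
\begin{equation}\label{eq:r1}
|r_{n,k}|\le b_{n,k}/2\qquad\mbox{for all } n\ne k.
\end{equation}

Next, let $n\ge0$ and $k\notin I_n$. We use the bound in (a) for $j\in I_n$,
and the Lipschitz property with (\ref{eq:steps}) for $j\notin I_n$. This gives
\begin{equation}\label{eq:r2}
|r_{n,k}-r_{n-1,k}|\le2\sum_{j\in I_n}\varepsilon_jM_j+
\sqrt{\beta_n}\sum_{j\notin I_n}\varepsilon_jM_j\le\sqrt{\beta_n}.
\end{equation}

Consider the continuous map
$$
\Phi(\theta)_{n,k}=\frac{b_{n,k}-r_{n,k}(\theta)}{4C_k}.
$$
By (\ref{eq:r1}), $\Phi(\theta)$ satisfies (\ref{eq:size}). By (ii),
(\ref{eq:r2}) and $C_k+1\le4C_k$, it satisfies (\ref{eq:steps}). Hence $\Phi$
maps $\Theta$ into itself. By the Schauder--Tychonoff theorem, a continuous map
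of a nonempty compact convex subset of a locally convex space into itself has a
fixed point. At a fixed point of $\Phi$, (\ref{eq:split}) becomes
$S(G_n,G_k)=b_{n,k}$.
\end{proof}

\section{Marginals of alternating sequences.}\label{sec:main}

We can now combine the two Propositions.

\begin{theorem}\label{thm:main}
Let $(X,\mu)$ be a probability space and let $U_n=u_n\mu$, $n\ge0$, be
probability measures. Suppose that each $u_n$ is bounded, that $u_n\ge\delta$
for some $\delta>0$ and all $n$, and that
\begin{equation}\label{eq:hyp}
\sum_{n\ge1}S(U_n,U_{n-1})<\infty .
\end{equation}
Let $0<\varepsilon\le1/4$. Then there are distributions $G_n$, $n\in I$, on $Y$
and linear families $\E_1$, $\E_2$ on $X\times Y$, each given by countably many
constraints, such that
\begin{enumerate}
\item[(i)] $Q_n=U_n\otimes G_n$, $n\ge0$, is an alternating sequence;
\item[(ii)] $P^*=\mu\otimes G_{-1}$ is the $I$-projection of $Q_0$ onto
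$\E_1\cap\E_2$, and $\log(dP^*/dQ_0)$ is bounded;
\item[(iii)] $\inf_{n\ge0}\|Q_n-P^*\|>0$;
\item[(iv)] the set $\{G_n,\ n\in I\}$ is relatively compact in variation, with
diameter at most $\varepsilon$, and $G_n$ converges if
$\sum_nS(U_n,U_{n-1})^{1/2}<\infty$;
\item[(v)] if the $u_n$ are uniformly bounded, then so are the densities
$dQ_n/dQ_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u_{-1}=1$, $U_{-1}=\mu$ and $x_{n,k}=\int\log u_k\,dU_n$ for $n,k\in I$.
Then $S(U_n,U_k)=x_{n,n}-x_{n,k}$, and
\begin{equation}\label{eq:x}
\log\delta\le x_{n,k}\le\min(x_{n,n},\|\log u_k\|_\infty).
\end{equation}
Let $L=1-\log\delta\ge1$. For $n\ge1$ and $k\ge0$, let
$$
a_n=S(U_n,U_{n-1}),\qquad d_n=2a_n+4^{-n},\qquad s_k=\sum_{j>k}d_j<\infty .
$$
We put $T_{n,n}=0$ and define the other entries $T_{n,k}$ by the following
table. Its last column is $b_{n,k}:=T_{n,k}-S(U_n,U_k)$.
$$
\begin{array}{l|l|l}
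 & T_{n,k} & b_{n,k}\\ \hline
n\ge1,\ k=n-1 & d_n & a_n+4^{-n}\\
n=-1,\ k\ge0 & L+s_k & L+s_k+x_{-1,k}\\
n\ge0,\ k=-1 & x_{n,n}+L & L\\
n,k\ge0,\ k\notin\{n-1,n\} & x_{n,n}+2L+s_k & 2L+s_k+x_{n,k}
\end{array}
$$

The matrix $T$ satisfies the equations of Proposition \ref{prop:matrix}.
Indeed, equation (i) is trivial for $n=k$. For $n=-1$, it reads
$s_{k-1}=s_k+d_k$. It reads the same if $n\ge1$ and $n-k$ is even and nonzero,
since then neither $k$ nor $k-1$ lies in $\{n-1,n\}$. Equation (ii) is
$$
x_{n,n}+2L+s_0=(x_{n,n}+L)+(L+s_0).
$$

The matrix $b$ satisfies the hypotheses of Proposition \ref{prop:realize}, with
$$
C_k=2L+s_0+2\|\log u_k\|_\infty .
$$
Hypothesis (i) follows from (\ref{eq:x}) and $a_n+4^{-n}\le s_0$. Hypothesis
(ii) is clear for $n=0$, because $\beta_0=L\ge1$. Let $n\ge1$ and
$k\notin I_n$. Then we have by the table and (\ref{eq:pinsker})
$$
|b_{n,k}-b_{n-1,k}|=|x_{n,k}-x_{n-1,k}|\le\|\log u_k\|_\infty\sqrt{2a_n}
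\le C_k\sqrt{\beta_n}.
$$

Let $G_n$ be the resulting distributions and let $Q_n=U_n\otimes G_n$ for all
$n\in I$. By additivity, $S(Q_n,Q_k)=T_{n,k}$. Fix $n,m\in I$. For
$j\notin\{n-1,n,m-1,m\}$, (\ref{eq:size}) and (\ref{eq:x}) give
$$
\frac{\theta_{n,j}}{\theta_{m,j}}\le\frac{3b_{n,j}}{b_{m,j}}
\le3(2L+s_0+x_{n,n}).
$$
Since all the $\theta$'s lie in $(0,1/2]$, the ratio $G_n/G_m$ is bounded on
$Y$. Hence each $\log(dQ_n/dQ_m)$ is bounded, and statements (i) and (ii)
follow from Proposition \ref{prop:matrix}.

For $n\ge0$, we have
$$
\|Q_n-P^*\|\ge\|G_n-G_{-1}\|\ge
2\varepsilon_{-1}\Big(\inf_{m\ge0}\theta_{m,-1}-\theta_{-1,-1}\Big)>0,
$$
which is (iii). The $G_n$ are dominated by one summable function on $Y$, so they
form a relatively compact set, and
$$
\|G_n-G_m\|=2\sum_j\varepsilon_j|\theta_{n,j}-\theta_{m,j}|\le\varepsilon .
$$
If $\sum_n\sqrt{a_n}<\infty$, then $\sum_n\sqrt{\beta_n}<\infty$, and
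$\lim_n\theta_{n,j}$ exists for each $j$ by (\ref{eq:steps}). This proves (iv).
Finally, if the $u_n$ are uniformly bounded, then $\sup_kC_k<\infty$, so that
$\inf_j\theta_{0,j}>0$ by (\ref{eq:size}). The ratios $G_n/G_0$ and $u_n/u_0$
are then uniformly bounded, which gives (v).
\end{proof}

Condition (\ref{eq:hyp}) is also necessary. By (\ref{eq:summable}), it holds
for the marginals of any alternating sequence such that $\E_1\cap\E_2$ contains
a measure $P$ with $S(P,Q_0)<\infty$.

Note also that, by the proof of Proposition \ref{prop:matrix}, $P^*$ is the
$I$-projection of $Q_0$ onto $\E_2$ alone. Had we started with $\E_2$, the
procedure would have reached the solution in one step.

\section{Countable sample spaces.}

We now specialize to the case where $X$, and hence $X\times Y$, is countable.

\begin{coro}\label{coro:countable}
Let $0<\varepsilon\le1/4$. Each of the following occurs for an alternating
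sequence $(Q_n)$ on a countable set, such that the $I$-projection $P^*$ of $Q_0$
onto $\E_1\cap\E_2$ exists, $\log(dP^*/dQ_0)$ is bounded, and $P^*$ is not a
cluster point of $(Q_n)$.
\begin{enumerate}
\item[(i)] $Q_n$ converges in variation to some $Q\in\E_1\cap\E_2$, and
$$
\|Q_0-P^*\|\le\varepsilon,\qquad\|Q-P^*\|\ge2-\varepsilon .
$$
\item[(ii)] The sample space is $X\times Y$, and the $X$-marginals of the
cluster points of $(Q_n)$ form the set $Z$. Here $X$ is any given finite set and
$Z$ is any given nonempty compact connected set of strictly positive
distributions on $X$.
\item[(iii)] $\limsup_nQ_n(F)\le\varepsilon$ for every finite set $F$. In
particular, no subsequence converges in variation.
\end{enumerate}
In (i) and (ii), the densities $dQ_n/dQ_0$ are uniformly bounded.
\end{coro}

\begin{proof}
In each case, it is enough to specify the data in Theorem \ref{thm:main}.

(i) Let $X=\{0,1\}$, $\mu(1)=\varepsilon/4$, $U_0=\mu$ and
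$U_n(1)=1-\varepsilon/4$ for $n\ge1$. By part (iv) of the Theorem, $Q_n$
converges and $\|Q_0-P^*\|\le\varepsilon$. The limit $Q$ lies in both families,
since these are closed, and $\|Q-P^*\|\ge\|U_1-\mu\|=2-\varepsilon$.

(ii) Let $\mu$ be uniform, and let $c>0$ be a lower bound for all the entries
of elements of $Z$. For each $m$, there is a finite $1/m$-dense chain in $Z$,
with steps shorter than $1/m$ and with any given initial point. Joining these
chains, we get a sequence $(z_m)$ in $Z$ with cluster set $Z$ and with
$\|z_{m+1}-z_m\|\to0$. Divide the segment $[z_m,z_{m+1}]$ into $2^m$ equal
parts, and let $(U_n)$ list all the division points in order. The cluster set is
still $Z$. By (\ref{eq:pinsker}), the $m$-th segment contributes at most
$4c^{-1}2^{-m}$ to the sum (\ref{eq:hyp}). The statement now follows from the
relative compactness of $\{G_n\}$.

(iii) Let $X=\{1,2,\dots\}$ and $\mu(m)=2^{-m}$. Let $W_n$ move from the point
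mass at $m$ to the point mass at $m+1$ in $4^m$ equal steps, for
$m=1,2,\dots$, and put $U_n=\varepsilon\mu+(1-\varepsilon)W_n$. By
(\ref{eq:pinsker}), the $m$-th segment contributes at most
$4\varepsilon^{-1}2^{-m}$ to (\ref{eq:hyp}). Every finite subset of $X$ has
$U_n$-measure at most $\varepsilon$ for large $n$.
\end{proof}

Dykstra's modification \cite{dykstra} of the procedure does not help here.
Before each projection, it subtracts from the log-density the earlier
displacements made by the same family. By (\ref{eq:v}), this changes the
divergence only by a constant on that family, so the iterates remain the same.

The behaviour in (i) cannot occur for the $\alpha$-projections with
$-1<\alpha<1$. For alternating projections onto closed affine subspaces of
$L_p$, the total displacement of the dual coordinate is normal to the
intersection \cite[Proposition 7.1]{jencova}. This property passes to norm
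limits, because the duality map is continuous \cite[Proposition 5.2]{jencova},
and it characterizes the projection. In our example, the dual coordinate of
$Q_n$ has a negative spike of size $4C_n/\varepsilon_n$ on a set of $Q_0$-measure
of order $\varepsilon_n$, and this spike is lost in the limit.

\section{Bounded dual coordinates.}

By Corollary \ref{coro:countable}, a uniform upper bound on the densities does
not imply convergence. We show that a two-sided bound does, without any
assumption on the sum of the constraint spaces. The choice of the subsequence in
the proof is a device from Hilbert space theory, see \cite{body,jones}.

\begin{prop}
Let $(Q_n)$ be an alternating sequence, and let $S(P,Q_0)<\infty$ for some
$P\in\E_1\cap\E_2$. Suppose that the densities $q_n=dQ_n/dQ_0$ satisfy
$K^{-1}\le q_n\le K$ for some $K$ and all $n$. Then $Q_n$ converges in
variation to the $I$-projection of $Q_0$ onto $\E_1\cap\E_2$.
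\end{prop}

\begin{proof}
Let $d_k=S(Q_k,Q_{k-1})$ and $y_k=\log(q_k/q_{k-1})$. By (\ref{eq:summable}),
$d=\sum_kd_k$ is finite. Let $P$ belong to the family used in the $k$-th step
and have a bounded density with respect to $Q_0$. Then $Q_k+t(P-Q_k)$ lies in
this family for small $t$ of either sign. Differentiating its divergence from
$Q_{k-1}$ at $t=0$, we get
\begin{equation}\label{eq:normal}
\int y_k\,dP=d_k .
\end{equation}

The second derivative of $t\log t$ is at least $1/K$ on $(0,K]$. Therefore, in
$L_2(Q_0)$,
$$
\|q_k-q_{k-1}\|_2\le\sqrt{2Kd_k},\qquad\|y_k\|_2\le K\sqrt{2Kd_k}.
$$
For $n\ge1$, (\ref{eq:normal}) applies to $Q_n$ or to $Q_{n+1}$, so that
$\int y_k\,dQ_n\le d_k+2K^2\sqrt{d_kd_{n+1}}$. Summing over $k\le n$, we obtain
$$
S(Q_n,Q_0)\le d+2K^2\sqrt{d\,n\,d_{n+1}} .
$$

Since $d<\infty$, there is a subsequence along which $nd_{n+1}\to0$ and $q_n$
converges weakly in $L_2(Q_0)$ to a bounded density $q$. The measure $Q=qQ_0$
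lies in both families, because $\|q_{n+1}-q_n\|_2\to0$. By weak lower
semicontinuity, $S(Q,Q_0)\le d$. It follows from (\ref{eq:summable}) that $Q$
is the $I$-projection and $S(Q,Q_0)=d$. Finally, (\ref{eq:three}) and
(\ref{eq:normal}) give $S(Q,Q_n)=d-\sum_{k\le n}d_k\to0$, and we apply
(\ref{eq:pinsker}).
\end{proof}

\section{The non-commutative Sinkhorn algorithm.}

Let $\H$ be a separable Hilbert space. For a unit vector $\psi$, we denote by
$[\psi]$ the projection onto $\mathbb C\psi$. The relative entropy
$S(\pi,\tau)$ of density operators is infinite unless the support of $\pi$ is
contained in that of $\tau$, see \cite{ohpe}. In the latter case, write
$\pi=\sum_ip_i[\phi_i]$ and $\tau=\sum_zt_z[\psi_z]$ in orthonormal bases of
the support of $\tau$. Then
$$
S(\pi,\tau)=\sum_{i,z}|\<\phi_i,\psi_z\>|^2
\Big(p_i\log\frac{p_i}{t_z}-p_i+t_z\Big).
$$
If $\tau'=\sum_zt'_z[\psi_z]$ is another density operator and $\log(t'_z/t_z)$
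is bounded, this formula gives, for such $\pi$,
\begin{equation}\label{eq:qthree}
S(\pi,\tau)=S(\pi,\tau')+\sum_z\<\psi_z,\pi\psi_z\>\log\frac{t'_z}{t_z}.
\end{equation}

Let $\rho$ and $\sigma$ be density operators on $\H$ and $\H\otimes\H$,
respectively. For $i=1,2$, let ${\mathcal F}_i$ be the set of density operators
on $\H\otimes\H$ whose $i$-th marginal is $\rho$. The non-commutative Sinkhorn
algorithm starts from $\pi_0=\sigma$ and takes $\pi_n$ to be the minimizer of
$S(\cdot,\pi_{n-1})$ on ${\mathcal F}_1$ for odd $n$ and on ${\mathcal F}_2$ for
even $n$. Its purpose is to find the minimizer $\pi^*$ of $S(\cdot,\sigma)$ on
${\mathcal F}_1\cap{\mathcal F}_2$.

\begin{theorem}
Let $0<\varepsilon\le1/4$. Each of the following occurs for some $\sigma$ and
some faithful $\rho$, such that all $\pi_n$ and $\pi^*$ exist and are unique,
and $c^{-1}\sigma\le\pi^*\le c\sigma$ for a constant $c$.
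\begin{enumerate}
\item[(i)] $\pi_n$ converges in trace norm to some
$\pi\in{\mathcal F}_1\cap{\mathcal F}_2$ with
$\|\pi-\pi^*\|_1\ge2-\varepsilon$.
\item[(ii)] $\pi_n$ does not converge in trace norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the sequence $(Q_n)$ from Corollary \ref{coro:countable} (i), or from (ii)
with a set $Z$ that has more than one point. In both cases $X$ is finite. The
space $\Omega=X\times Y$ is divided into the cells $X\times\{o\}$ and
$X\times\{j\}\times\{0,1\}$, indexed by $J=\{o\}\cup I$. By (\ref{eq:G}), the
$j$-th cell has the same mass $m_j>0$ under all $Q_n$, $n\in I$. Let
$j(\omega)$ be the cell containing $\omega$. We number the points within each
cell by distinct labels $\kappa(\omega)\in\{1,\dots,N\}$, where $N=2|X|$.
Let $w^i_l$, $l\ge1$, be the constraints (\ref{eq:v}) of $\E_i$, multiplied by
positive constants so that $|w^i_l|\le1$.

Let $\K$ have an orthonormal basis $e_{l,t}$, $l\ge1$, $t=\pm1$. For
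$\omega\in\Omega$ and $g=\pm1$, define the unit vectors
$$
\xi^i_{\omega,g}=\sum_{l,t}\big(2^{-l-1}(1+tw^i_l(\omega))\big)^{1/2}
e_{l,t}\otimes e_{l,gt}\in\K\otimes\K .
$$
Choose $2N$ orthonormal vectors $\eta_{\kappa,g}$ in
$\mathbb C^{2N}\otimes\mathbb C^{2N}$, $1\le\kappa\le N$, $g=\pm1$, each with
both marginals equal to $\frac1{2N}{\bf 1}$. For example, take
$(2N)^{-1/2}\sum_a\zeta^ae_a\otimes e_a$, where $\zeta$ runs over the $2N$-th
roots of unity. Put
$$
\H'=\K\otimes\mathbb C^{2N},\qquad\H''=\H'\otimes\ell_2(J),\qquad
\H=\H'\oplus\H''.
$$
After reordering the factors, we may regard
$$
\psi^i_{\omega,g}=\xi^i_{\omega,g}\otimes\eta_{\kappa(\omega),g}\otimes
e_{j(\omega)}
$$
as a vector in $\H'\otimes\H''$. With $F$ the flip on $\H\otimes\H$, let
$$
\psi_{\omega,g}=\frac1{\sqrt2}(\psi^1_{\omega,g}+F\psi^2_{\omega,g}),\qquad
\Gamma(P)=\frac12\sum_{\omega,g}P(\omega)[\psi_{\omega,g}].
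$$
The vectors $\eta_{\kappa(\omega),g}\otimes e_{j(\omega)}$ are orthonormal, and
hence so are the $\psi_{\omega,g}$. Thus $\Gamma$ is an isometry from the
distributions on $\Omega$ into the density operators on $\H\otimes\H$.

We compute the marginals. The two summands of $\psi_{\omega,g}$ lie in
$\H'\otimes\H''$ and $\H''\otimes\H'$, so the cross terms vanish under both
partial traces. On $\H''$, the sum over $g$ cancels the terms containing
$w^i_l$. Therefore the $i$-th marginal of $\Gamma(P)$ is
$\frac12A_i(P)\oplus\frac12B(P)$, where
\begin{eqnarray*}
A_i(P)&=&\sum_{l,t}2^{-l-1}\Big(1+t\int w^i_l\,dP\Big)[e_{l,t}]\otimes
\frac{\bf 1}{2N},\\
B(P)&=&\sum_{l,t}2^{-l-1}[e_{l,t}]\otimes\frac{\bf 1}{2N}\otimes
\sum_\omega P(\omega)[e_{j(\omega)}].
\end{eqnarray*}
If $P\in\E_i$ has the cell masses $m_j$, this is a faithful density operator
$\rho$ that depends neither on $P$ nor on $i$. With this $\rho$, we have
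$\Gamma(Q_n)\in{\mathcal F}_1$ for odd $n\ge1$,
$\Gamma(Q_n)\in{\mathcal F}_2$ for even $n\ge2$, and
$\Gamma(P^*)\in{\mathcal F}_1\cap{\mathcal F}_2$.

Next, let $O_l$ be the bounded operator on $\H$ equal to
$2^{l+1}([e_{l,1}]-[e_{l,-1}])\otimes{\bf 1}$ on $\H'$ and to zero on $\H''$.
Then $\Tr\rho O_l=0$. Since $O_l$ acts only on the factor $\K$ of $\H'$,
\begin{eqnarray*}
\<\psi_{\omega',g'},(O_l\otimes{\bf 1})\psi_{\omega,g}\>&=&
\delta_{\omega\omega'}\delta_{gg'}\,w^1_l(\omega),\\
\<\psi_{\omega',g'},({\bf 1}\otimes O_l)\psi_{\omega,g}\>&=&
\delta_{\omega\omega'}\delta_{gg'}\,w^2_l(\omega).
\end{eqnarray*}
Hence every $\pi\in{\mathcal F}_i$ supported in the closed span of the
$\psi_{\omega,g}$ satisfies
$$
\sum_{\omega,g}\<\psi_{\omega,g},\pi\psi_{\omega,g}\>\,w^i_l(\omega)=
\Tr\rho O_l=0,\qquad l\ge1 .
$$
By (\ref{eq:v}) and (\ref{eq:qthree}), it follows that
$$
S(\pi,\Gamma(Q_{n-1}))=S(\pi,\Gamma(Q_n))+T_{n,n-1}
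$$
whenever $n\ge1$ has the parity of $i$. For the remaining
$\pi\in{\mathcal F}_i$, both sides are infinite. Similarly,
$S(\pi,\Gamma(Q_0))=S(\pi,\Gamma(P^*))+T_{-1,0}$ on ${\mathcal F}_2$.

Thus, for $\sigma=\Gamma(Q_0)$, the unique minimizers are $\pi_n=\Gamma(Q_n)$
and $\pi^*=\Gamma(P^*)$. Since $\Gamma$ is an isometry and $\log(dP^*/dQ_0)$ is
bounded, the statements follow from Corollary \ref{coro:countable}.
\end{proof}

The reference state $\sigma$ constructed above is not faithful. We do not know
whether it can be chosen faithful.

\begin{thebibliography}{99}

\bibitem{amana} S. Amari, H. Nagaoka, {\it Methods of Information Geometry},
AMS and Oxford University Press, 2000.

\bibitem{bame} C. Bargetz, E. Medjic, On the rate of convergence of iterated
Bregman projections and of the alternating algorithm, arXiv:1905.00605.

\bibitem{bhatta} B. Bhattacharya, An iterative procedure for general probability
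measures to obtain $I$-projections onto intersections of convex sets,
{\it Ann. Statist.} {\bf 34} (2006), 878--902.

\bibitem{body} J. P. Boyle, R. L. Dykstra, A method for finding projections onto
the intersection of convex sets in Hilbert spaces, in: {\it Advances in Order
Restricted Statistical Inference}, Lecture Notes in Statist. 37, Springer, 1986,
28--47.

\bibitem{csiszar} I. Csisz\'ar, $I$-divergence geometry of probability
distributions and minimization problems, {\it Ann. Probab.} {\bf 3} (1975),
146--158.

\bibitem{dykstra} R. L. Dykstra, An iterative procedure for obtaining
$I$-projections onto the intersection of convex sets, {\it Ann. Probab.}
{\bf 13} (1985), 975--984.

\bibitem{ecla} S. Eckstein, A. Lakhal, Exponential convergence of general
iterative proportional fitting procedures, arXiv:2502.20264.

\bibitem{fgp} D. Feliciangeli, A. Gerolin, L. Portinale, A non-commutative
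entropic optimal transport approach to quantum composite systems at positive
temperature, {\it J. Funct. Anal.} {\bf 285} (2023), 109963.

\bibitem{hundal} H. Hundal, An alternating projection that does not converge in
norm, {\it Nonlinear Anal.} {\bf 57} (2004), 35--61.

\bibitem{jencova} A. Jen\v cov\'a, Affine connections, duality and divergences
for a von Neumann algebra, arXiv preprint, November 2003.

\bibitem{jones} L. K. Jones, On a conjecture of Huber concerning the convergence
of projection pursuit regression, {\it Ann. Statist.} {\bf 15} (1987), 880--882.

\bibitem{krw} A. Kazeykina, Z. Ren, H. Wang, Exponential convergence of Sinkhorn
algorithm for entropy martingale optimal transport, arXiv:2609.18850.

\bibitem{komu} E. Kopeck\'a, V. M\"uller, A product of three projections,
{\it Studia Math.} {\bf 223} (2014), 175--186.

\bibitem{neumann} J. von Neumann, On rings of operators. Reduction theory,
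{\it Ann. of Math.} {\bf 50} (1949), 401--485.

\bibitem{nuwi} M. Nutz, J. Wiesel, Stability of Schr\"odinger potentials and
convergence of Sinkhorn's algorithm, {\it Ann. Probab.} {\bf 51} (2023),
699--722.

\bibitem{ohpe} M. Ohya, D. Petz, {\it Quantum Entropy and Its Use}, Springer,
1993.

\bibitem{pst} L. Pomatto, P. Strack, O. Tamuz, The cost of information: the case
of constant marginal costs, {\it Amer. Econ. Rev.} {\bf 113} (2023), 1360--1393.

\bibitem{rusch} L. R\"uschendorf, Convergence of the iterative proportional
fitting procedure, {\it Ann. Statist.} {\bf 23} (1995), 1160--1174.

\end{thebibliography}

\end{document}
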